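# Weak amenability of dynamical systems and the quasi-SIN property

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKee characterised weak amenability of a dynamical system over a discrete group by the completely bounded approximation property of the crossed product. For von Neumann algebras he needed the group to be weakly amenable, and he asked when the two associated constants agree. We remove this hypothesis and show that the constants always agree. We then determine exactly the locally compact groups for which the characterisation holds: in both the C\*- and the W\*-setting they are the quasi-SIN groups. For any group with a lattice, quasi-SIN or not, the constant of the system equals that of the crossed product by the lattice.

## 1. Introduction

Throughout, $G$ is a second countable locally compact group with left Haar measure and modular function $\Delta$. A *system* $(B,G,\alpha)$ is a C\*- or W\*-dynamical system. The algebra $B$ need not be unital or separable.

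We write $N=B\rtimes G$ for the reduced or von Neumann crossed product, $(\pi,\lambda)$ for its covariant pair, and $\lambda(h)=\int h(t)\lambda_t\,dt$. The symbol $\tau$ denotes the norm topology in the C\*-case and the weak\* topology in the W\*-case. In the W\*-case, maps, functionals and representations defined on $B$ or $N$ are understood to be normal.

The constant $\Lambda_{\rm cb}(N)$ is the infimum of those $C$ for which $\mathrm{id}_N$ is a pointwise $\tau$-limit of finite rank maps of cb-norm at most $C$. It is finite exactly when $N$ has the CBAP, respectively the weak\* CBAP.

**Definition.** A (Herz–Schur) *multiplier* is a bounded function $F:G\to CB(B)$, with each $t\mapsto F(t)a$ $\tau$-continuous, for which there is $S_F\in CB(N)$ satisfying
$$S_F(\pi(a)\lambda(h))=\int h(t)\,\pi(F(t)a)\lambda_t\,dt\qquad(a\in B,\ h\in C_c(G)).$$
Put $\|F\|=\|S_F\|_{\rm cb}$. Call $F$ *finite* if it has compact support and every $F(t)$ has finite rank.

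Let $\Lambda(B,G,\alpha)$ be the infimum of those $C$ for which there is a net of finite multipliers $F_\iota$ with $\|F_\iota\|\le C$ and $F_\iota(t)a\to a$ in $\tau$, uniformly on compact subsets of $G$, for every $a\in B$. The system is *weakly amenable* if $\Lambda(B,G,\alpha)<\infty$.

For discrete $G$ this is McKee's definition [M, Definition 4.1]. For $B=\mathbb C$ it gives the Cowling–Haagerup constant $\Lambda_{\rm cb}(G)$.

### Previous results

Haagerup [H] proved that $\Lambda(B,G,\alpha)=\Lambda_{\rm cb}(N)$ when $B=\mathbb C$ and $G$ is discrete. For general coefficients, the best results I know of are McKee's, all for discrete $G$.

* The equality holds for unital C\*-systems [M, Theorem 4.3].
* For W\*-systems on a separable Hilbert space, weak amenability implies the weak\* CBAP of $N$. The converse holds if $G$ is weakly amenable [M, Theorem 4.6].
* The W\*-constants agree if $\Lambda_{\rm cb}(G)=1$. McKee asks when they agree in general [M, Remarks 4.7].

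For non-discrete groups, Crann [C] showed that an inner amenable group is weakly amenable if its von Neumann algebra has the weak\* CBAP. McKee and Pourshahami [MP] used inner amenable actions to relate approximation properties of crossed products to those of their components. Nilsen and Smith [NS] showed that crossed products by amenable groups preserve $\Lambda_{\rm cb}$.

### New results

Let $(R_t\xi)(s)=\Delta(t)^{1/2}\xi(st)$. The group $G$ is *quasi-SIN* (QSIN) if $L^1(G)$ has a quasi-central bounded approximate identity. By Losert–Rindler [LR] and Stokke [St, Theorem 2.6], this is equivalent to each of the following conditions.

* **(Q1)** There is a conjugation-invariant state on $L^\infty(G)$ whose restriction to $C_0(G)$ is evaluation at $e$.
* **(Q2)** There is a net of nonnegative $\xi\in C_c(G)$, with $\|\xi\|_2=1$ and supports shrinking to $e$, such that $\|\lambda_tR_t\xi-\xi\|_2\to0$ uniformly on compact sets.

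The vectors in (Q2) are the square roots of Stokke's densities. All discrete groups, SIN groups and amenable groups are QSIN.

**Theorem A.**

1. Every system satisfies $\Lambda_{\rm cb}(B\rtimes G)\le\Lambda(B,G,\alpha)$.
2. If $G$ is QSIN, every system satisfies $\Lambda_{\rm cb}(B\rtimes G)=\Lambda(B,G,\alpha)$.
3. If $G$ is not QSIN, there are a separable C\*-system and a W\*-system with separable predual, both satisfying $\Lambda_{\rm cb}(B\rtimes G)=1$ and $\Lambda(B,G,\alpha)=\infty$.

Thus, in either category, *weak amenability of systems over $G$ is equivalent to the (weak\*) CBAP of their crossed products if and only if $G$ is QSIN*. Part 2 is new already for discrete groups, where it removes McKee's hypothesis and answers his question.

**Corollary.** For every action of a countable discrete group on a von Neumann algebra $M$, we have $\Lambda(M,G,\alpha)=\Lambda_{\rm cb}(M\rtimes G)$.

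Many non-QSIN groups, such as $SL_n(\mathbb R)$, admit a different exact formula. Its case $B=\mathbb C$ is due to Haagerup [H].

**Theorem B.** If $\Gamma$ is a lattice in $G$, every system satisfies $\Lambda(B,G,\alpha)=\Lambda_{\rm cb}(B\rtimes\Gamma)$.

**Methods and credit.** Section 3 uses mollification, as Suzuki [Su] does for the approximation property. Section 4 combines Haagerup's averaging with QSIN vectors (compare [ARS]). The point there is a one-sided norm estimate, which allows an Egorov-type truncation of supports. Section 5 combines shift-coupling, in the sense of Thorisson [T], with Ozawa's convexity argument [O]. Section 6 adapts Haagerup's induction from lattices.

## 2. Preliminaries

Represent $B$ faithfully and nondegenerately on a Hilbert space $H$. Then $N$ acts on $L^2(G,H)$ by
$$(\pi(a)\zeta)(s)=\alpha_s^{-1}(a)\zeta(s),\qquad(\lambda_t\zeta)(s)=\zeta(t^{-1}s).$$
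The space $N_0=\operatorname{span}\{\pi(a)\lambda(h):a\in B,\ h\in C_c(G)\}$ is $\tau$-dense in $N$.

Let $\tilde N=N^{**}$ in the C\*-case and $\tilde N=N$ in the W\*-case. Then $\tilde N$ contains $\pi(B)$ and the strongly continuous unitary group $\lambda(G)$. We extend maps on $N$ normally to $\tilde N$. Put
$$B^\sharp=\{\psi\circ\pi:\psi\in\tilde N_*\}.$$
This space separates the points of $B$, and $g\mapsto\omega\circ\alpha_g$ is norm continuous for each $\omega\in B^\sharp$.

A family of linear maps $K(s,r)$, $s,r\in I$, from a C\*-algebra into $\mathcal B(H)$ has *Schur bound* $C$ if
$$\|[K(s_i,s_j)a_{ij}]\|\le C\|[a_{ij}]\|$$
for all matrices $[a_{ij}]$ and all $s_1,\dots,s_n\in I$, repetitions allowed. For $F:G\to CB(B)$ put
$$K_F(s,r)=\alpha_s^{-1}\circ F(sr^{-1})\circ\alpha_s .$$
The next two lemmas include the forms of the transference theorem of [MTT] that we need.

**Lemma 1.** Let $F$ be a multiplier.

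(a) We have $S_F(\pi(a)\lambda_t)=\pi(F(t)a)\lambda_t$, and $K_F$ has Schur bound $\|F\|$. In particular $\|F(t)\|_{\rm cb}\le\|F\|$.

(b) For $\omega\in B^\sharp$, the function $t\mapsto\omega\circ F(t)$ is norm continuous and takes values in $B^\sharp$.

*Proof.* The two sides of the identity in (a) are weak\* continuous in $t$ and have the same integrals against $C_c(G)$, so they are equal. Hence
$$\pi(K_F(s,r)a)=\lambda_s^*S_F(\lambda_s\pi(a)\lambda_r^*)\lambda_r,$$
which gives the Schur bound.

If $\omega=\psi\circ\pi$, then $\omega\circ F(t)=\psi_t\circ\pi$, where $\psi_t(x)=\psi(S_F(x\lambda_t)\lambda_t^*)$. The function $t\mapsto\psi_t\in\tilde N_*$ is norm continuous. ∎

**Lemma 2.** (a) A family $K$ has Schur bound $C$ if and only if
$$K(s,r)a=X(s)^*\sigma(a)Y(r)$$
for a representation $\sigma$ and operators $X(s),Y(r)$ of norm at most $C^{1/2}$. If the $K(s,r)$ are normal maps, $\sigma$ can be chosen normal.

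(b) Let $F:G\to CB(B)$ be bounded and pointwise $\tau$-continuous. If $K_F$ has such a factorisation with $X,Y$ bounded and strongly measurable, then $F$ is a multiplier and $\|F\|\le\sup\|X\|\sup\|Y\|$.

*Proof.* (a) A factorisation clearly gives the bound. Conversely, the bound says that $e_{sr}\otimes a\mapsto e_{sr}\otimes K(s,r)a$ has cb-norm at most $C$ on the tensor product with $\mathcal K(\ell^2I)$. By the factorisation theorem for completely bounded maps, this map equals $P^*(\mathrm{id}\otimes\sigma)(\cdot)Q$ with $\|P\|,\|Q\|\le C^{1/2}$. Take $X(s)=P_{ss}$ and $Y(r)=Q_{rr}$. In the normal case the singular summand of $\sigma$ contributes zero and can be discarded.

(b) Compose the regular representation of $N$ induced by $\sigma$ with $T\mapsto M_X^*TM_Y$, where $M_X,M_Y$ are the multiplication operators. The result sends $\pi(a)\lambda_t$ to the operator
$$\zeta\mapsto\big(s\mapsto K_F(s,t^{-1}s)(\alpha_s^{-1}a)\,\zeta(t^{-1}s)\big),$$
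which is $\pi(F(t)a)\lambda_t$. So this composition is the required $S_F$. ∎

### Coefficient maps

For real $\xi\in C_c(G)$, define $V:H\to L^2(G,H)$ by $Vv=\xi(\cdot)v$, and put
$$E_t(x)=V^*xR_tV.$$
Since $t\mapsto R_tV$ is norm continuous, $t\mapsto E_t$ is continuous in cb-norm. Directly from the definitions,
$$E_t(\pi(a)\lambda_g)=\Delta(t)^{1/2}\int\xi(y)\xi(g^{-1}yt)\,\alpha_y^{-1}(a)\,dy.\tag{1}$$
Thus $E_t(N)\subset B$, and $t\mapsto E_t(x)$ has compact support when $x\in N_0$. We also have
$$V^*R_sxR_r^*V=\alpha_s^{-1}(E_{sr^{-1}}(x))\qquad(x\in N),\tag{2}$$
$$\lambda(\xi)^*x\lambda(\xi)=\int\Delta(t)^{-1/2}\pi(E_t(x))\lambda_t\,dt\qquad(x\in N_0).\tag{3}$$

It suffices to check these for $x=\pi(a)\lambda_g$. Both sides of (2) then equal
$$\Delta(sr^{-1})^{1/2}\int\xi(y)\xi(g^{-1}ysr^{-1})\,\alpha_{ys}^{-1}(a)\,dy.$$
The left side of (3) is $\iint\xi(y)\xi(u)\pi(\alpha_y^{-1}a)\lambda_{y^{-1}gu}\,du\,dy$, and the substitution $t=y^{-1}gu$ gives the right side.

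### Cutting down by a projection

For a projection $p$ in the multiplier algebra of $B$, put $(pF)(t)a=p\cdot F(t)a$. If $F$ is a multiplier then so is $pF$, with $S_{pF}=\pi(p)S_F(\cdot)$. Hence $\|pF\|\le\|F\|$.

**Lemma 3.** Let $(b_\iota)$ be a net in $B_+$ tending to $0$ in $\tau$, and let $\delta>0$. There are projections $p_\iota$ in the multiplier algebra such that eventually $\|p_\iota b_\iota p_\iota\|\le\delta$, and $p_\iota a\to a$ in $\tau$ uniformly for $a$ in bounded sets.

*Proof.* In the C\*-case take $p_\iota=1$. In the W\*-case take $p_\iota=1_{[0,\delta]}(b_\iota)$. Then $1-p_\iota\le b_\iota/\delta$, so every normal state $\omega$ satisfies
$$|\omega((1-p_\iota)a)|^2\le\|a\|^2\omega(b_\iota)/\delta\to0.\qquad∎$$

## 3. Proof of Theorem A(1)

Fix $\xi\in C_c(G)$ with $\xi\ge0$ and $\int\xi=1$. The map $J_\xi(x)=\lambda(\xi)^*x\lambda(\xi)$ is a complete contraction.

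**Claim.** If $F$ is a finite multiplier, then $S_FJ_\xi$ is a cb-norm limit of finite rank maps.

Put $\Phi(t)=F(t)\circ E_t:N\to B$ and
$$T(x)=\int\Delta(t)^{-1/2}\pi(\Phi(t)x)\lambda_t\,dt\qquad(x\in N).$$
By Lemma 1(b), $t\mapsto\omega\circ\Phi(t)$ is norm continuous for $\omega\in B^\sharp$.

Suppose $\Phi(t_0)$ has rank $n$. Choose $x_1,\dots,x_n\in N$ and $\omega_1,\dots,\omega_n\in B^\sharp$ such that the matrix $A(t)=[\omega_i(\Phi(t)x_j)]$ is invertible at $t_0$. It stays invertible near $t_0$. So the rank is lower semicontinuous, and in particular Borel. For $t$ near $t_0$ with $\operatorname{rank}\Phi(t)=n$, we have
$$\Phi(t)=\sum_j\psi_j^t(\cdot)\,\Phi(t)x_j,\qquad\psi_j^t=\sum_i(A(t)^{-1})_{ji}\;\omega_i\circ\Phi(t).$$
The functionals $\psi_j^t$ are norm continuous in $t$. Hence, given $\varepsilon>0$,
$$\Big\|\Phi(t)-\sum_j\psi_j^{t_0}(\cdot)\,\Phi(t)x_j\Big\|_{\rm cb}<\varepsilon$$
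on a relative neighbourhood of $t_0$ in the set where the rank is $n$.

By second countability, $\operatorname{supp}F$ has a countable Borel partition into sets $O$ on each of which one such approximation holds. The contribution of the approximation on $O$ to $T$ is the finite rank map
$$x\mapsto\sum_j\psi_j^{t_0}(x)\int_O\Delta(t)^{-1/2}\pi(\Phi(t)x_j)\lambda_t\,dt .$$
Keep finitely many pieces, covering $\operatorname{supp}F$ up to measure $\varepsilon$. Their sum is within $C'\varepsilon$ of $T$ in cb-norm, where $C'$ depends only on $F$ and $\xi$.

So $T$ is a cb-norm limit of finite rank maps, and it is normal in the W\*-case. By (3) and Lemma 1(a), $T=S_FJ_\xi$ on $N_0$, and therefore on $N$. This proves the claim.

Now let $(F_\iota)$ witness weak amenability with bound $C$. We show that $S_{F_\iota}J_\xi\to J_\xi$ pointwise in $\tau$. In the C\*-case this holds because $S_{F_\iota}\to\mathrm{id}$ on $N_0$, hence on $N$.

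In the W\*-case, let $\psi$ be a vector functional given by two compactly supported vectors. Then $\omega_t=\psi(\pi(\cdot)\lambda_t)$ is norm continuous and compactly supported in $t$. Moreover
$$\psi(S_{F_\iota}J_\xi x-J_\xi x)=\int\Delta(t)^{-1/2}\,\omega_t\big(F_\iota(t)E_t(x)-E_t(x)\big)\,dt$$
for all $x\in N$, since both sides are normal and agree on $N_0$. On the relevant compact set, $\omega_t$ and $E_t(x)$ range over norm compact sets. The integrand therefore tends to zero uniformly. Such functionals $\psi$ span a dense subspace of $N_*$, which gives the convergence.

Finally, $J_\xi\to\mathrm{id}$ pointwise in $\tau$ as $\operatorname{supp}\xi$ shrinks to $e$. Together with the claim, this gives $\Lambda_{\rm cb}(N)\le C$. ∎

## 4. Proof of Theorem A(2)

In this section $\|\xi\|_2=1$, so $V$ is an isometry. For a finite rank map $\rho=\sum_j\varphi_j(\cdot)T_j$ on $N$, define
$$F_\rho(t)a=E_t\big(\rho(\pi(a)\lambda_t)\big)=\sum_j\varphi_j(\pi(a)\lambda_t)\,E_t(T_j).$$
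Each $F_\rho(t)$ has finite rank. If all $T_j$ lie in $N_0$, then $F_\rho$ has compact support.

**Lemma 4.** The function $F_\rho$ is a multiplier with $\|F_\rho\|\le\|\rho\|_{\rm cb}$. For every projection $p$ in the multiplier algebra of $B$,
$$\|pF_\rho\|\le\sum_j\|\varphi_j\|\,\|pE_e(T_jT_j^*)p\|^{1/2}.\tag{4}$$

*Proof.* Let $L=L^2(G,H)$. Define an isometry $W:L\to L^2(G,L)=L\otimes L^2(G)$ by $(W\zeta)(s)=R_s^*V\zeta(s)$. By (2) with $r=t^{-1}s$,
$$W^*(T\otimes\lambda_t)W=\pi(E_t(T))\lambda_t\qquad(T\in N).\tag{5}$$
Let $\hat\alpha:N\to\tilde N\,\bar\otimes\,L(G)$ be the dual coaction, given by $\pi(a)\lambda_t\mapsto\pi(a)\lambda_t\otimes\lambda_t$. By (5), the map
$$x\mapsto W^*(\rho\otimes\mathrm{id})(\hat\alpha(x))W=\sum_jW^*(T_j\otimes1)\big(1\otimes(\varphi_j\otimes\mathrm{id})\hat\alpha(x)\big)W$$
is the required $S_{F_\rho}$. The first expression gives $\|F_\rho\|\le\|\rho\|_{\rm cb}$. The second gives (4), because (5) with $t=e$ yields
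$$\|\pi(p)W^*(T_j\otimes1)\|^2=\|pE_e(T_jT_j^*)p\|.\qquad∎$$

Assume that $G$ is QSIN and $\Lambda_{\rm cb}(N)<C$. Fix a compact set $Q\subset G$, a finite set $\mathcal F\subset B$ and $\varepsilon>0$.

**Averaging.** By (1),
$$E_t(\pi(a)\lambda_t)=\int\xi(y)\,(\lambda_tR_t\xi)(y)\,\alpha_y^{-1}(a)\,dy.$$
Along the net in (Q2), this converges to $a$ in $\tau$, uniformly for $t\in Q$. Fix $\xi$ for which the approximation is as good as desired on $Q\times\mathcal F$.

Choose $h\in C_c(G)$ with $h\ge0$, $\int h=1$ and $\|\lambda(h)\xi-\xi\|_2<\varepsilon$. Since $\lambda(h)$ commutes with $R_t$,
$$\|E_t(\pi(a)\lambda_t\lambda(h))-E_t(\pi(a)\lambda_t)\|\le\varepsilon\|a\|.$$

Let $\rho_0$ run through a net of finite rank maps converging to $\mathrm{id}_N$ with cb-norms at most $C$. Put $\rho(x)=\rho_0(x\lambda(h))$. Then $\|F_\rho\|\le C$, and
$$F_\rho(t)a=E_t\big(\rho_0(\pi(a)\lambda_t\lambda(h))\big)\longrightarrow E_t(\pi(a)\lambda_t\lambda(h))$$
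in $\tau$. The convergence is uniform on $Q$, because $t\mapsto E_t$ and $t\mapsto\pi(a)\lambda_t\lambda(h)\in N$ are norm continuous.

So we can fix $\rho=\sum_j\varphi_j(\cdot)T_j$ with $\|F_\rho\|\le C$ and with $F_\rho(t)a$ as $\tau$-close to $a$ as desired on $Q\times\mathcal F$.

**Truncation.** Choose nets $T_j'\in N_0$ converging to $T_j$, in norm in the C\*-case and $\sigma$-strongly\* in the W\*-case. The latter is possible because a weak\* dense subspace is $\sigma$-strongly\* dense. Put $\rho'=\sum_j\varphi_j(\cdot)T_j'$. Then
$$b=\sum_jE_e\big((T_j-T_j')(T_j-T_j')^*\big)\to0\quad\text{in }\tau.$$
Take the projections $p$ of Lemma 3, with $\delta^{1/2}\sum_j\|\varphi_j\|\le\varepsilon$. By (4) applied to $\rho-\rho'$, eventually
$$\|pF_\rho-pF_{\rho'}\|\le\varepsilon.$$
Thus $pF_{\rho'}$ is a finite multiplier of norm at most $C+\varepsilon$. Its value at $(t,a)$ is within $\varepsilon\|a\|$ of $pF_\rho(t)a$, and $pF_\rho(t)a\to F_\rho(t)a$ in $\tau$ uniformly in $t$.

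It follows that $\Lambda(B,G,\alpha)\le C$. With part 1, this proves part 2. ∎

## 5. Proof of Theorem A(3)

Let $D$ be a countable dense subgroup of $G$. Let $\mathbb F$ be the free group on the set $D$, and $q:\mathbb F\to D$ the canonical homomorphism. The group $\mathbb F\times G$ acts on $G$ by
$$(v,g)x=q(v)xg^{-1}.$$
It acts on $P=C_0(G)$, respectively $P=L^\infty(G)$, by $\beta_\gamma f=f\circ\gamma^{-1}$. Put
$$B=P\rtimes\mathbb F,\qquad\alpha_g(fu_v)=\beta_{(e,g)}(f)\,u_v,$$
where the $u_v$ are the canonical unitaries. Let $\mathcal E:B\to P$ be the canonical conditional expectation.

We have $B\rtimes G\cong(P\rtimes G)\rtimes\mathbb F$. Here $P\rtimes G$ is $\mathcal K(L^2G)$, respectively $\mathcal B(L^2G)$, and $\mathbb F$ acts on it by $\operatorname{Ad}\lambda_{q(v)}$. Hence
$$B\rtimes G\cong\mathcal K(L^2G)\otimes C_r^*(\mathbb F),\quad\text{respectively}\quad\mathcal B(L^2G)\,\bar\otimes\,L(\mathbb F).$$
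Free groups have Cowling–Haagerup constant $1$ [DH], so $\Lambda_{\rm cb}(B\rtimes G)=1$.

**We show that if either of these two systems is weakly amenable, then $G$ satisfies (Q1).** Let $(F_\iota)$ witness weak amenability with bound $C$.

Put $\Sigma=\mathbb F\times D$, and regard $L^1(G)$ as a subspace of $C_0(G)^*$. Write $(L_xf)(y)=f(x^{-1}y)$ and $(\kappa_gf)(y)=f(g^{-1}yg)$. For $s=(v,g)\in\Sigma$,
$$\beta_sL_xf=L_{sx}\kappa_gf,\tag{6}$$
since both sides take the value $f(x^{-1}q(v)^{-1}yg)$ at $y$.

### Step 1. From multipliers to absolutely continuous measures

Fix $F=F_\iota$. For $\gamma=(v,g)\in\Sigma$, define $\Phi(\gamma):C_0(G)\to L^\infty(G)$ by
$$\Phi(\gamma)f=\mathcal E\big(F(g)(fu_v)\,u_v^*\big).$$
For $s_i=(v_i,g_i)\in\Sigma$ we have
$$\beta_{s_i}^{-1}\Phi(s_is_j^{-1})\beta_{s_i}f=\mathcal E\big(u_{v_i}^*\,K_F(g_i,g_j)(u_{v_i}fu_{v_j}^*)\,u_{v_j}\big).$$
By Lemma 1(a), the family $\beta_s^{-1}\Phi(sr^{-1})\beta_s$ therefore has Schur bound $C$.

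Write $F(g)=\sum_l\omega_l(\cdot)y_l$ with the $y_l$ linearly independent. Since $B^\sharp$ separates points, Lemma 1(b) gives $\omega_l\in B^\sharp$. The measure $\varphi_l(f)=\omega_l(fu_v)$ then has norm continuous right translates, so it lies in $L^1(G)$. Thus $\Phi(\gamma)=\sum_l\varphi_l(\cdot)b_l$, with $\varphi_l\in L^1(G)$ and $b_l$ bounded Borel functions.

Define a Borel function $x\mapsto m(x,\gamma)\in L^1(G)$ by
$$m(x,\gamma)(f)=\sum_lb_l(x)\,\varphi_l(L_xf).$$
Since $\Sigma$ is countable and $C_0(G)$ is separable, the Schur bound above holds after evaluation at $x$, for all $x$ outside one null set and all matrices simultaneously. Apply it at $x$ to the matrix $[L_xf_{ij}]$ and use (6). For almost every $x$ we obtain
$$\big\|[m(s_ix,s_is_j^{-1})(\kappa_{g_i}f_{ij})]\big\|\le C\|[f_{ij}]\|.\tag{7}$$
In particular $\|m(x,\gamma)\|\le C$ almost everywhere.

Restoring the index $\iota$, we claim that
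$$\int h(x)\,m_\iota(x,\gamma)(f)\,dx\to f(e)\int h\qquad(h\in L^1(G),\ f\in C_0(G),\ \gamma\in\Sigma).\tag{8}$$
Suppose first that $h$ is supported in a set on which $\|L_xf-L_{x_0}f\|\le\varepsilon$. The left side is then within $C\varepsilon\|h\|_1$ of $\int h\,\Phi_\iota(\gamma)(L_{x_0}f)$. This converges to $\int h\,L_{x_0}f$, which is within $\varepsilon\|h\|_1$ of $f(e)\int h$. Every compactly supported $h$ is a finite sum of disjointly supported functions of this kind, so (8) follows by density.

### Step 2. Removing the base point

Let $\nu$ be a probability measure equivalent to Haar measure, and fix $d\in D$. We first find positive measures $\nu_\gamma$, for $\gamma\in\mathbb F\times\{d\}$, with
$$\sum_\gamma\nu_\gamma=\nu=\sum_\gamma\gamma_*\nu_\gamma.\tag{9}$$
Enumerate $\mathbb F\times\{d\}$ as $\gamma_1,\gamma_2,\dots$. Starting from $\mu_0=\mu_0'=\nu$, put
$$\nu_{\gamma_n}=\mu_{n-1}\wedge(\gamma_n^{-1})_*\mu'_{n-1},\qquad\mu_n=\mu_{n-1}-\nu_{\gamma_n},\qquad\mu_n'=\mu'_{n-1}-(\gamma_n)_*\nu_{\gamma_n}.$$
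The decreasing limits $\mu,\mu'$ are absolutely continuous and have equal mass, and $(\gamma_n)_*\mu\perp\mu'$ for all $n$. The left translation action of the dense subgroup $D$ is ergodic, so $\mu=\mu'=0$. This proves (9).

Let $z$ be the free generator of $\mathbb F$ corresponding to $d$. By (9), the formulas
$$p_z(x,\gamma)=\frac{d\nu_\gamma}{d\nu}(x),\qquad p_{z^{-1}}(x,\gamma^{-1})=\frac{d\gamma_*\nu_\gamma}{d\nu}(x)\qquad(\gamma\in\mathbb F\times\{d\})$$
define probability distributions $p_{z^{\pm1}}(x,\cdot)$ on $\Sigma$ for almost every $x$.

Consider the Cayley tree of $\mathbb F$ with edges $\{w,zw\}$. We run a Markov chain on it. Give a root $w_0$ a random point $x_{w_0}\in G$ of law $\nu$. Moving outwards from $w$ to $zw$, where $z$ is now a generator or an inverse generator, choose $\gamma$ with probability $p_z(x_w,\gamma)$, conditionally independently. Set
$$c(zw,w)=\gamma,\qquad x_{zw}=\gamma x_w.$$
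Extend $c$ to all pairs by the rule $c(w,w')c(w',w'')=c(w,w'')$. Then $c(w,w')x_{w'}=x_w$, and the $D$-component of $c(w,w')$ is $q(ww'^{-1})$.

By the definition of $p_{z^{\pm1}}$, the joint law of an edge label and the two endpoint values is the same whichever endpoint is the root. Moving the root across an edge therefore does not change the law of the whole configuration. So that law is independent of the root, and hence invariant under right translations of $\mathbb F$. Each $x_w$ has law $\nu$.

Define $k:\mathbb F\to L^1(G)$ by the expectation
$$k(w)=\mathbf E\;m(x_w,c(w,e)).$$
By invariance, $k(ww'^{-1})=\mathbf E\,m(x_w,c(w,w'))$. Apply (7) with $x=x_e$ and $s_i=c(w_i,e)$, and take expectations. Writing $\kappa_w$ for $\kappa_{q(w)}$, we find that the family of functionals
$$K_k(s,r)=k(sr^{-1})\circ\kappa_s\qquad(s,r\in\mathbb F)$$
on $C_0(G)$ has Schur bound $C$.

The law of $(x_w,c(w,e))$ is given by densities $h_\gamma\in L^1(G)_+$, $\gamma\in\Sigma$, which do not depend on $\iota$ and satisfy $\sum_\gamma\int h_\gamma=1$. So (8) and the uniform bound give
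$$k_\iota(w)(f)\to f(e)\qquad(w\in\mathbb F,\ f\in C_0(G)).\tag{10}$$

### Step 3. Convexity

Consider all nets of functions $k_\iota:\mathbb F\to L^1(G)$ satisfying (10). Let $c_0$ be the infimum, over these nets, of the common Schur bounds of the $K_{k_\iota}$. Then $1\le c_0\le C$. By rescaling and a diagonal argument, the infimum is attained. Fix a net attaining it. By Lemma 2(a),
$$K_{k_\iota}(s,r)(f)=\langle\sigma_\iota(f)Y_\iota(r),X_\iota(s)\rangle$$
for vectors $X_\iota(s),Y_\iota(r)$ of norm at most $c_0^{1/2}$.

Fix $w\in\mathbb F$ and put $k'_\iota(u)=k_\iota(uw)$. Then $K_{k'_\iota}(s,r)=K_{k_\iota}(s,w^{-1}r)$. The net $(k_\iota+k'_\iota)/2$ satisfies (10), as do its subnets. Minimality of $c_0$ forces
$$\liminf_\iota\;\sup_r\big\|\tfrac12\big(Y_\iota(r)+Y_\iota(w^{-1}r)\big)\big\|\ge c_0^{1/2}.$$
By the parallelogram law, $\inf_r\|Y_\iota(r)-Y_\iota(w^{-1}r)\|\to0$. But for every $r$,
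$$\|k_\iota(w)-k_\iota(e)\|=\|K_{k_\iota}(r,w^{-1}r)-K_{k_\iota}(r,r)\|\le c_0^{1/2}\|Y_\iota(w^{-1}r)-Y_\iota(r)\|.$$
Hence $\|k_\iota(w)-k_\iota(e)\|\to0$.

Next put $k''_\iota(u)=k_\iota(wu)\circ\kappa_w$. This net also satisfies (10), and $K_{k''_\iota}(s,r)=K_{k_\iota}(ws,r)$. The same argument gives $\inf_s\|X_\iota(ws)-X_\iota(s)\|\to0$. For every $s$,
$$\|k_\iota(w)\circ\kappa_w-k_\iota(e)\|=\|K_{k_\iota}(ws,s)-K_{k_\iota}(s,s)\|\le c_0^{1/2}\|X_\iota(ws)-X_\iota(s)\|,$$
so the left side tends to $0$.

Consequently $\mu_\iota=k_\iota(e)$ is a bounded net in $L^1(G)$ with
$$\mu_\iota(f)\to f(e)\quad(f\in C_0(G)),\qquad\|\mu_\iota\circ\kappa_d-\mu_\iota\|\to0\quad(d\in D).$$

### Step 4. The invariant mean

Let $\mathfrak m\in L^\infty(G)^*$ be a weak\* cluster point of the net $(|\mu_\iota|)$. It is positive and $\kappa_D$-invariant, and $\mathfrak m(1_O)\ge1$ for every open neighbourhood $O$ of $e$.

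The limit of $\mathfrak m(f1_O)$ as $O$ shrinks to $e$ exists for every $f\in L^\infty(G)$, by monotonicity for $f\ge0$. It defines a nonzero positive functional. Its normalisation $\mathfrak m_0$ is a $\kappa_D$-invariant state that restricts to evaluation at $e$ on $C_0(G)$.

It remains to pass from $D$ to $G$. For $f\in L^\infty(G)$ and $h\in L^1(G)$, put $f_h=\int h(g)\kappa_gf\,dg$. The bounded functional $h\mapsto\mathfrak m_0(f_h)$ on $L^1(G)$ is invariant under left translation by $D$, and hence by $G$. Therefore
$$\mathfrak m_0(f_h)=\mathfrak m_1(f)\int h$$
for a number $\mathfrak m_1(f)$, and $\mathfrak m_1$ is a state.

For $g\in G$ we have $(\kappa_gf)_h=f_{h'}$, where $h'=\Delta(g)^{-1}h(\cdot\,g^{-1})$ has the same integral as $h$. So $\mathfrak m_1$ is $\kappa_G$-invariant. If $f\in C_0(G)$, then $f_h\in C_0(G)$ and $f_h(e)=f(e)\int h$, so $\mathfrak m_1(f)=f(e)$.

Thus (Q1) holds. This completes the proof of Theorem A. ∎

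## 6. Proof of Theorem B

By Theorem A(2), it suffices to prove $\Lambda(B,G,\alpha)=\Lambda(B,\Gamma,\alpha)$. By Lemmas 1 and 2, a finite multiplier on $G$ restricts to a finite multiplier on $\Gamma$ of no larger norm. This gives "$\ge$".

For the converse, recall that $G$ is unimodular. Let $\Omega$ be a Borel fundamental domain for right translation by $\Gamma$, and normalise Haar measure so that $|\Omega|=1$. Define $\theta(s,y)\in\Gamma$ by $sy\in\Omega\,\theta(s,y)$. Choose $H$ so that $\alpha$ is implemented by a continuous unitary representation $U$.

For a finite multiplier $F$ on $\Gamma$, put
$$\hat F(t)a=\sum_{\gamma\in\Gamma}\int1_\Omega(x)1_\Omega(t^{-1}x\gamma)\,\alpha_xF(\gamma)\alpha_x^{-1}(a)\,dx .$$
The sum is finite, and $\hat F$ is norm continuous in $t$.

**Norm.** In $K_{\hat F}(s,r)$ substitute $x=sy\gamma_1^{-1}$, with $y\in\Omega$ and $\gamma_1\in\Gamma$. The two indicator functions force $\gamma_1=\theta(s,y)$ and $\gamma=\theta(s,y)\theta(r,y)^{-1}$. Hence
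$$K_{\hat F}(s,r)a=\int_\Omega\alpha_y\,K_F(\theta(s,y),\theta(r,y))\,\alpha_y^{-1}(a)\,dy.$$
Factorise $K_F$ by $(\sigma,X,Y)$ as in Lemma 2(a). Then $K_{\hat F}$ is factorised by the representation $\int_\Omega^\oplus\sigma\circ\alpha_y^{-1}\,dy$ and the operators
$$(\hat X(s)v)(y)=X(\theta(s,y))U_y^*v,\qquad(\hat Y(r)v)(y)=Y(\theta(r,y))U_y^*v.$$
By Lemma 2(b), $\hat F$ is a multiplier and $\|\hat F\|\le\|F\|$.

**Convergence.** Let $(F_\iota)$ witness weak amenability over $\Gamma$. In the W\*-case, pass to convex combinations so that $\|\omega\circ F_\iota(\gamma)-\omega\|\to0$ for all $\omega\in B_*$ and $\gamma\in\Gamma$. In both cases it follows that $\alpha_xF_\iota(\gamma)\alpha_x^{-1}(a)\to a$ in $\tau$, uniformly for $x$ in compact sets.

Let $Q\subset G$ and $\Omega_0\subset\Omega$ be compact, and let $t\in Q$. For each $x\in\Omega$ exactly one $\gamma$ contributes to $\hat F_\iota(t)$, and $x\mapsto t^{-1}x\gamma$ preserves the measure on $\Omega$. So, outside a set of measure at most $2|\Omega\setminus\Omega_0|$, we have $x\in\Omega_0$ and $\gamma$ lies in the finite set $\Gamma\cap\Omega_0^{-1}Q\Omega_0$. Hence $\hat F_\iota(t)a\to a$ in $\tau$, uniformly on $Q$.

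**Finiteness.** It remains to approximate each $\hat F$ by finite multipliers. For a functional $\varphi$ on $B$, a real $\eta\in L^2(G)$ and a function $Z:G\to B$, put
$$F_{\varphi,Z,\eta}(t)a=\int\varphi(\alpha_x^{-1}a)\,Z(x)\,\eta(t^{-1}x)\,dx.$$
We only use functions $Z$ that are finite sums of terms $h(x)b$ and $h(x)\alpha_x(b)$ with $h\in L^2(G)$, possibly multiplied on the left by a projection. The associated kernel is
$$K(s,r)a=\int\alpha_s^{-1}(Z(sy))\,\varphi(\alpha_y^{-1}a)\,\eta(ry)\,dy.$$
Write $\varphi=\langle\sigma_0(\cdot)v_1,v_2\rangle$ with $\|v_1\|\|v_2\|=\|\varphi\|$. Apply Lemma 2(b) with the representation $\int_G^\oplus1_H\otimes\sigma_0\alpha_y^{-1}\,dy$ and the operators
$$(X(s)v)(y)=\alpha_s^{-1}(Z(sy))^*v\otimes v_2,\qquad(Y(r)v)(y)=\eta(ry)\,v\otimes v_1.$$
This gives
$$\|F_{\varphi,Z,\eta}\|\le\|\varphi\|\,\Big\|\int ZZ^*\Big\|^{1/2}\|\eta\|_2.\tag{11}$$

Since $F$ is finite, $\hat F$ is a finite sum $\sum_jF_{\varphi_j,Z_j,\eta_j}$, with $Z_j(x)=1_\Omega(x)\alpha_x(b_j)$ and $\eta_j=1_{\Omega\gamma_j^{-1}}$. Take an orthonormal basis $(e_l)$ of $L^2(G)$ consisting of real functions in $C_c(G)$. Let $Z_j^n$ and $\eta_j^n$ be the $n$-th partial sums of the expansions of $Z_j$ and $\eta_j$ in this basis. Then
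$$b_n=\sum_j\int(Z_j-Z_j^n)(Z_j-Z_j^n)^*\to0\quad\text{in }\tau.$$
In the W\*-case this is Parseval's identity for the functions $Z_j(\cdot)^*v\in L^2(G,H)$. In the C\*-case it follows from Bessel's inequality in the Hilbert module $L^2(G)\otimes B$ and the density of the algebraic tensor product.

Given $\delta>0$, take projections $p_n$ from Lemma 3. The multiplier
$$F^{(n)}=\sum_jF_{\varphi_j,\;p_nZ_j^n,\;\eta_j^n}$$
has compact support, and all its values have range in one finite-dimensional subspace of $B$. By (11),
$$\limsup_n\|F^{(n)}-p_n\hat F\|\le\delta^{1/2}\sum_j\|\varphi_j\|.$$
Also $\|p_n\hat F\|\le\|F\|$, and $p_n\hat F(t)a\to\hat F(t)a$ in $\tau$ uniformly in $t$. As $\delta$ is arbitrary, $\Lambda(B,G,\alpha)\le\Lambda(B,\Gamma,\alpha)$. ∎

**Example.** Let $\Gamma=SL_2(\mathbb Z)$ and $G=\mathbb T^2\rtimes\Gamma$, acting affinely on $B=C(\mathbb T^2)$. The group $G$ is inner amenable and weakly amenable. The crossed product
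$$B\rtimes G\cong\mathcal K(L^2\mathbb T^2)\otimes C_r^*(\Gamma)$$
has constant $1$. However, $B\rtimes\Gamma\cong C_r^*(\mathbb Z^2\rtimes SL_2(\mathbb Z))$ fails the CBAP [H, O]. By Theorem B, the system is not weakly amenable. So inner amenability, which suffices for scalar coefficients [C], is not enough even for commutative coefficients.

## References

[ARS] O. Yu. Aristov, V. Runde, N. Spronk, *Operator biflatness of the Fourier algebra and approximate indicators for subgroups*, arXiv:math/0203290.

[C] J. Crann, *Inner amenability and approximation properties of locally compact quantum groups*, Indiana Univ. Math. J. 68 (2019); arXiv:1709.01770.

[DH] J. De Cannière, U. Haagerup, *Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups*, Amer. J. Math. 107 (1985).

[H] U. Haagerup, *Group C\*-algebras without the completely bounded approximation property*, J. Lie Theory 26 (2016).

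[LR] V. Losert, H. Rindler, *Asymptotically central functions and invariant extensions of Dirac measure*, in Probability Measures on Groups VII, Lecture Notes in Math. 1064 (1984).

[M] A. McKee, *Weak amenability for dynamical systems*, arXiv:1612.01758.

[MP] A. McKee, R. Pourshahami, *Amenable and inner amenable actions and approximation properties for crossed products by locally compact groups*, arXiv:2012.14455.

[MTT] A. McKee, I. G. Todorov, L. Turowska, *Herz–Schur multipliers of dynamical systems*, Adv. Math. 331 (2018); arXiv:1608.01092.

[NS] M. Nilsen, R. Smith, *Approximation properties for crossed products by actions and coactions*, arXiv:math/0107074.

[O] N. Ozawa, *Examples of groups which are not weakly amenable*, Kyoto J. Math. 52 (2012); arXiv:1012.0613.

[St] R. Stokke, *Quasi-central bounded approximate identities in group algebras of locally compact groups*, Illinois J. Math. 48 (2004), 151–170.

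[Su] Y. Suzuki, *The approximation property and exactness of locally compact groups*, arXiv:1901.07430.

[T] H. Thorisson, *Transforming random elements and shifting random fields*, Ann. Probab. 24 (1996).
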